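\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rel}{\mathrm{rel}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Binding of arbitrarily many quantum particles by short-range potentials with a repulsive core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which $N$ a system of $N$ identical particles in $\R^3$ with a short-range pair potential has a bound ground state. Vugal'ter and Zhislin proved binding along a subsequence of particle numbers. For bosons whose interaction is nonpositive outside a core, we give an explicit two-body condition under which $E(N+M)\le E(N)+E(M)-\delta$, with $\delta>0$ independent of $N$ and $M$. Every cluster is then bound. The condition covers the Lennard-Jones model of neon. For hard spheres with an attractive tail it is sharp up to a universal factor in the coupling constant, and this factor tends to one for narrow wells. We also prove that a continuous potential whose energy does not saturate binds every sufficiently large number of bosons or fermions. The main tool is a two-sided bound on the growth of an exponentially weighted parallel volume.
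\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the existence of ground states of self-bound quantum systems. We give conditions on a short-range pair potential, which may be strongly repulsive at small distances, under which $N$ particles form a bound cluster for every $N$, or for every large $N$.

The model is the following. In units with $\hbar=2m=1$, the Hamiltonian of $N$ identical particles in $\R^3$ is
\begin{equation}\label{ham}
H_N=-\sum_{j=1}^N\Delta_j+\sum_{1\le j<k\le N}V(|x_j-x_k|).
\end{equation}
It acts on symmetric functions (bosons), or on antisymmetric functions with a fixed finite number of spin states (fermions). We write $E(N)$ for the bottom of its spectrum, so that $E(1)=0$. Separating the centre of mass leaves an operator $H_N^{\rel}$ whose spectrum has the same infimum. We say that $N\ge2$ particles are \emph{bound} if $E(N)$ is an isolated eigenvalue of $H_N^{\rel}$ of finite multiplicity. By the HVZ theorem this is the case as soon as
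\begin{equation}\label{binding}
E(N)<E(k)+E(N-k)\qquad\text{for all }1\le k\le N-1.
\end{equation}
The inequality $E(N)<0$ is much weaker, since it only says that some subsystem is bound.

Long-range attraction allows one to verify \eqref{binding} by placing the two fragments far apart. With short-range forces the fragments have to touch, and much less is known. Vugal'ter and Zhislin \cite{VZ} proved, for a large class of boson and fermion systems, that there is an increasing sequence $N_p$ such that $N_p$ particles are bound. Zhislin later obtained such sequences for pseudorelativistic particles, with $N_{p+1}/N_p$ bounded \cite{Z07}, and for other permutation symmetries \cite{Z15}. These results leave open whether the remaining particle numbers are bound. For bosons, Bruch and Sawada \cite{BS} gave sufficient conditions for $E(3)\le3E(2)$, and a negative scattering length implies $E(N)<0$ for some $N$ \cite{Bruch,Seiringer}. Binding thresholds for up to $40$ atoms were computed numerically in \cite{HB}. In the opposite direction, Yin \cite{Yin} proved that $H_N\ge0$ for all $N$ for a class of potentials with a repulsive core and weak attraction. We are not aware of a proof that all $N$ are bound for any potential of Lennard-Jones type in three dimensions.

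The difficulty comes from the core. If $V\le0$ everywhere, one multiplies the ground states of two bosonic fragments by the two-body ground state of a single pair and finds $E(N+M)\le E(N)+E(M)+E(2)$. In the presence of a core this trial state lets the fragments collide. For fixed $N$ one may instead compare with the classical problem, but the resulting condition on the mass depends on $N$. A uniform argument has to do without any knowledge of the shape, the density or the surface of the fragments.

We prove two results. The first concerns bosons and potentials which are nonpositive outside a core. It reduces \eqref{binding}, for all $N$ at once, to an inequality for one function of one variable. The second concerns continuous potentials for which $E(N)/N$ is unbounded below. For these it gives binding for all large $N$, for bosons and for fermions. The first result requires somewhat more attraction than is needed to bind two particles, and it does not cover helium. Its limits are described in Remark \ref{rem:main}.

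To prove the first result we divide the particles into two groups and freeze the internal coordinates of both. (Estimates for frozen coordinates of a subgroup are also used, for lower bounds, in \cite{Yin}.) What remains is a one-body problem for the relative position $t$ in the field of a finite set $A$ of centres. Our trial function depends on the distance from $t$ to the nearest centre, as in Dyson's work on hard spheres \cite{Dyson} and in the method of parallel coordinates \cite{PW}. On its own such a function does not suffice, because $A$ may contain any number of narrow cavities, each contributing positive energy. We therefore multiply it by $e^{\beta t_3/2}$. With this weight, the logarithmic derivative of the volume of the $r$-neighbourhood of $A$ lies between two positive bounds which do not depend on $A$, see Lemma \ref{lem:parallel}. Upper bounds of this type go back to Kneser \cite{Kneser}; see \cite{Jog,Nayar} for Gaussian weights. The lower bound has no unweighted analogue, and it is this bound that controls the cavities.

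\section{Main Result}

We write $V(x)$ for $V(|x|)$ when $x\in\R^3$, and $t_3$ for the third component of $t\in\R^3$. The letters $c$ and $C$ denote positive constants which may depend on $V$ but not on particle numbers or box sizes. The following assumption is in force throughout.

\begin{assumption}\label{ass}
There is $\sigma_0\ge0$ such that $V=+\infty$ on $(0,\sigma_0]$; for $\sigma_0=0$ there is no hard core. On $(\sigma_0,\infty)$ the function $V$ is measurable, locally bounded and bounded below, and $V(r)\to0$ as $r\to\infty$.
\end{assumption}

We define $H_N$ by closing its quadratic form on $C_c^\infty(\Omega_N)$, where
\[
\Omega_N=\{x\in\R^{3N}:|x_j-x_k|>\sigma_0\text{ for all }j\neq k\}.
\]
If $\sigma_0=0$ and $V$ is bounded, the form domain is the usual space $H^1$.

\begin{remark}\label{rem:standard}
We use two standard facts.
\begin{enumerate}
\item The essential spectrum of $H_N^{\rel}$ lies in $[\Sigma,\infty)$, where $\Sigma=\min_k\,(E(k)+E(N-k))$. This is one half of the HVZ theorem, see \cite[Section XIII.5]{RS} and \cite[Chapter 3]{CFKS}. The proof by localization applies without change to singular and hard cores. It needs only that $V$ is bounded below and vanishes at infinity, and that the form domain is contained in $H^1$ and is preserved by bounded Lipschitz multipliers.
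\item For bosons, $E(N)$ is also the infimum of the energy over functions without any symmetry. Indeed, replacing $\Theta$ by the square root of the symmetrization of $|\Theta|^2$ preserves the norm and the potential energy and does not increase the kinetic energy.
\end{enumerate}
\end{remark}

\begin{definition}
For $\sigma>0$ with $\sigma\ge\sigma_0$, let
\[
e_\sigma(V)=\inf\Big\{\int_\sigma^\infty\big(2u'^2+Vu^2\big)\,dr:\ u\in C_c^\infty((\sigma,\infty),\R),\ \int u^2=1\Big\}.
\]
This is the ground state energy of two bosons with interaction $V$ and a hard core of diameter $\sigma$. In particular $e_\sigma(V)=E(2)$ if $\sigma=\sigma_0$. For $V$ continuous on $[0,\infty)$, let
\[
a=-\frac12\inf_\nu\iint V(x-y)\,d\nu(x)\,d\nu(y),
\]
where $\nu$ runs over the probability measures on $\R^3$.
\end{definition}

\begin{theorem}\label{thm}
\leavevmode
\begin{enumerate}
\item Let $\sigma>0$ be such that $V(r)\le0$ for all $r>\sigma$. Suppose that for some $\gamma>1$
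\begin{equation}\label{delta}
\delta:=-\gamma\,e_\sigma(\gamma^{-2}V)-\frac{\gamma^4}{2(\gamma-1)^2\sigma^2}>0.
\end{equation}
Then, for bosons,
\begin{equation}\label{resulta}
E(N+M)\le E(N)+E(M)-\delta\qquad\text{for all }N,M\ge1.
\end{equation}
Hence $N$ bosons are bound for every $N\ge2$, and $E(N)$ lies at least $\delta$ below the essential spectrum of $H_N^{\rel}$.
\item Let $V$ be continuous on $[0,\infty)$, with $a>0$. Then, for bosons and for fermions, there is $N_0$ such that
\begin{equation}\label{resultb}
E(N)\le E(k)+E(N-k)-\frac a{20}\,kN\qquad\text{for all }N\ge N_0,\ 1\le k\le N/2.
\end{equation}
Hence $N$ particles are bound for every $N\ge N_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider bosons.
\begin{enumerate}
\item Let $\sigma>0$, let $V=+\infty$ on $(0,\sigma]$, and let $V=-gW$ on $(\sigma,\infty)$. Here $W\ge0$ is bounded, tends to zero at infinity and is not zero almost everywhere. Let $g_2$ be the infimum of the $g>0$ for which two bosons are bound. Let $g_*$ be the infimum of the $G\ge0$ such that $N$ bosons are bound for all $N\ge2$ and all $g>G$. Then
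\[
g_2\le g_*\le412\,g_2.
\]
\item If in addition $W(r)=0$ for $r>R$, where $\sigma<R\le2\sigma$, then
\[
g_*\le\Big(1+10\sqrt{\frac{R-\sigma}{\sigma}}\,\Big)\,g_2.
\]
\item Let $V(r)=\lambda(r^{-12}-r^{-6})$ with $\lambda\ge500$. Then \eqref{resulta} holds with $\delta=0.0646\,\lambda-32>0$, and $N$ bosons are bound for every $N\ge2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:main}
\leavevmode
\begin{enumerate}
\item Part (a) of the theorem puts no condition on $V$ inside the core beyond Assumption \ref{ass}, and none on the rate of decay of the tail. By Remark \ref{rem:standard}, inequality \eqref{resulta} holds for distinguishable particles as well.
\item Suppose that $V\le0$ on $(\sigma,\infty)$ and that $V$ does not vanish there almost everywhere. Then $e_\sigma(gV)/g\to-\|V\|_{L^\infty(\sigma,\infty)}$ as $g\to\infty$. So \eqref{delta} holds for $gV$ when $g$ is large. Letting $\gamma\to1$ slowly, one can take $\delta=(1-o(1))\,|e_\sigma(gV)|$. For $\sigma=\sigma_0$ this is asymptotically optimal, as the case $N=M=1$ shows.
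\item For atoms of mass $m$ with the potential $4\epsilon((\sigma/r)^{12}-(\sigma/r)^6)$ one has $\lambda=8m\epsilon\sigma^2/\hbar^2$. The usual parameters of neon ($\epsilon/k_B\approx36$\,K, $\sigma\approx2.75$\,\AA) give $\lambda\approx900$, and the heavier noble gases have larger values.
\item If $V$ is continuous and $a\le0$, then taking $\nu$ to be an empirical measure gives $E(N)\ge-NV(0)/2$. Part (b) of the theorem therefore covers every continuous potential whose energy does not saturate. These are the continuous potentials which are not stable in the sense of \cite[Section 3.2]{Ruelle}.
\item We expect that $g_*=g_2$, but we do not prove this. Molecular hydrogen ($\lambda\approx105$) and helium ($\lambda\approx44$) are not covered by Corollary \ref{cor}(c). The case of fermions with a saturating potential also remains open.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}}

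Both parts are proved with trial states in which exact eigenfunctions of smaller systems are multiplied by a Lipschitz function. Let $h$ be one of the Dirichlet Schr\"odinger operators used below, let $h\psi=e\psi$, and let $F$ be real, bounded and Lipschitz. Testing the eigenvalue equation against $F^2\psi$ gives the ground state representation
\begin{equation}\label{gsr}
\langle F\psi,(h-e)F\psi\rangle=\int|\nabla F|^2|\psi|^2 .
\end{equation}
Here and below such expressions are understood as quadratic forms.

We first introduce the objects needed for part (a).

\begin{definition}\label{def:U}
\leavevmode
\begin{enumerate}
\item Let $X_N=\{\xi\in\R^{3N}:\sum_i\xi_i=0\}$ be the space on which $H_N^{\rel}$ acts. For large $L$, let $\psi_N$ be a real normalized ground state of $H_N^{\rel}$ on $\Omega_N\cap\{\xi\in X_N:|\xi|<L\}$, with Dirichlet conditions and no symmetry constraint. Let $E^L(N)$ be its energy. We put $\psi_1=1$ and $E^L(1)=0$.
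\item For a nonempty finite set $A\subset\R^3$ and $\beta>0$, let
\[
d_A(t)=\min_{p\in A}|t-p|,\qquad U_A(r)=\int_{\{d_A<r\}}e^{\beta t_3}\,dt .
\]
\item For $\xi\in X_N$ and $\zeta\in X_M$ let $A(\xi,\zeta)=\{\xi_i-\zeta_j:1\le i\le N,\ 1\le j\le M\}$, and let
\[
U(r)=\iint\psi_N(\xi)^2\,\psi_M(\zeta)^2\,U_{A(\xi,\zeta)}(r)\,d\xi\,d\zeta .
\]
\end{enumerate}
\end{definition}

The functions $\psi_N$ exist because the domain is bounded. By Remark \ref{rem:standard} and the density of $C_c^\infty$ in the form domain, $E^L(N)$ converges to the bosonic energy $E(N)$ as $L\to\infty$.

The next lemma reduces the theorem to four conditions, which are verified in the subsections that follow.

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}
\item Let $V$, $\sigma$, $\gamma$ and $\delta$ be as in Theorem \ref{thm}(a), and let $\beta=\gamma/((\gamma-1)\sigma)$. Suppose that for all $N$, $M$ and all large $L$ the function $U$ is positive and locally Lipschitz, that
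\begin{equation}\label{cond1}
\beta\,U\le U'\le\gamma\beta\,U\qquad\text{almost everywhere on }(\sigma,\infty),
\end{equation}
and that
\begin{equation}\label{cond2}
\big(E(N+M)-E^L(N)-E^L(M)\big)\int\phi^2\,U'\,dr\le\int\big(2\phi'^2+V\phi^2\big)\,U'\,dr
\end{equation}
for every real Lipschitz function $\phi$ with compact support in $(\sigma,\infty)$. Then \eqref{resulta} holds.
\item Let $V$ be bounded and let $a>0$. Suppose that
\begin{equation}\label{cond3}
\lim_{n\to\infty}E(n)/n^2=-a
\end{equation}
and that
\begin{equation}\label{cond4}
E(n+1)\le E(n)-an/5\qquad\text{for all large }n.
\end{equation}
Then \eqref{resultb} holds for some $N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For real $u\in C_c^\infty(\sigma,\infty)$ with $\int u^2=1$ put
\[
q(u)=\int\big(2\gamma^2u'^2+Vu^2\big)\,dr .
\]
Its infimum is $\gamma^2e_\sigma(\gamma^{-2}V)$, which is negative by \eqref{delta}. Take $u$ with $q(u)<0$, and set $\phi=u/\sqrt U$ and $\theta=U'/U$. By \eqref{cond1},
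\[
0<D:=\int\phi^2U'=\int\theta u^2\le\gamma\beta .
\]
We have $\phi'^2U'=\theta\,(u'-\theta u/2)^2$. Since $\theta\le\gamma^2\beta^2/\theta$ and $\int uu'=0$, it follows that
\[
\int\phi'^2U'\le\gamma^2\beta^2\int\Big(\frac{u'^2}{\theta}-uu'+\frac{\theta u^2}4\Big)\le\gamma^2\beta\int u'^2+\frac{\gamma^2\beta^2}4\,D .
\]
Since $V\le0$ on the support of $u$, we also have $\int V\phi^2U'=\int\theta Vu^2\le\beta\int Vu^2$. We insert both bounds into \eqref{cond2} and divide by $D$. Using $q(u)<0$ and $D\le\gamma\beta$, we get
\[
E(N+M)-E^L(N)-E^L(M)\le\frac{\beta\,q(u)}D+\frac{\gamma^2\beta^2}2\le\frac{q(u)}\gamma+\frac{\gamma^4}{2(\gamma-1)^2\sigma^2}.
\]
The infimum of the right side over $u$ is $-\delta$. Letting $L\to\infty$ gives \eqref{resulta}.

(b) Let $b=\|V\|_\infty$, let $N$ be large and let $1\le k\le N/2$. Applying \eqref{cond4} for $n=N-k,\dots,N-1$ gives
\[
E(N)\le E(N-k)-aNk/10 .
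\]
If $k\le aN/(10b)$, then $E(k)\ge-bk^2/2\ge-aNk/20$, and \eqref{resultb} follows. If $k>aN/(10b)$, then \eqref{cond3} gives, uniformly in $k$,
\[
E(N)-E(k)-E(N-k)=-2ak(N-k)+o(N^2)\le-akN+o(N^2).
\]
As $kN\ge cN^2$ in this range, \eqref{resultb} holds for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Conditions \eqref{cond1} and \eqref{cond2} are proved in Sections \ref{sec:parallel} and \ref{sec:cond2}. Conditions \eqref{cond3} and \eqref{cond4} are proved in Section \ref{sec:cond34}. Lemma \ref{lem:criterion} then gives \eqref{resulta} and \eqref{resultb}. The statements on binding follow from Remark \ref{rem:standard}(a).
\end{proof}

\subsection{The weighted parallel volume}\label{sec:parallel}

\begin{lemma}\label{lem:parallel}
Let $A\subset\R^3$ be finite and nonempty, and let $\beta>0$. Then $U_A$ is locally Lipschitz, and for almost every $r>1/\beta$
\begin{equation}\label{twosided}
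\beta\le\frac{U_A'(r)}{U_A(r)}\le\beta\,\frac{\beta r}{\beta r-1}.
\end{equation}
\end{lemma}

\begin{proof}
The Voronoi cells of $A$ are convex, cover $\R^3$ and overlap only in null sets. We write the cell of $p\in A$ as
\[
\{p+r\omega:\ \omega\in S^2,\ 0\le r\le\tau_p(\omega)\},\qquad\tau_p(\omega)\in(0,\infty].
\]
In its interior $d_A(p+r\omega)=r$ and $\nabla d_A=\omega$. Define
\begin{align*}
S(r)&=r^2\sum_{p\in A}\int_{S^2}\mathbf 1_{\{r<\tau_p(\omega)\}}\,e^{\beta(p_3+r\omega_3)}\,d\omega,\\
T(r)&=r^2\sum_{p\in A}\int_{S^2}\mathbf 1_{\{r<\tau_p(\omega)\}}\,\omega_3\,e^{\beta(p_3+r\omega_3)}\,d\omega .
\end{align*}
Let $\chi$ be a bounded measurable function on $[0,\infty)$ with bounded support. Polar coordinates in each cell give
\begin{equation}\label{polar}
\int\chi(d_A)\,e^{\beta t_3}\,dt=\int_0^\infty\chi S\,dr,\qquad
\int\chi(d_A)\,\partial_3d_A\,e^{\beta t_3}\,dt=\int_0^\infty\chi T\,dr .
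\end{equation}
In particular $U_A(r)=\int_0^rS$, and $S$ is locally bounded.

If $\chi$ is moreover $C^1$, then $\chi(d_A)$ is Lipschitz with compact support. Integrating by parts in $t_3$ and then in $r$, we find
\[
\int_0^\infty\chi'T\,dr=\int e^{\beta t_3}\,\partial_3\big(\chi(d_A)\big)\,dt=-\beta\int_0^\infty\chi S\,dr=\beta\int_0^\infty\chi'U_A\,dr .
\]
Hence $T=\beta U_A$ almost everywhere. Since $T\le S$, this proves the lower bound in \eqref{twosided}.

For the upper bound, consider the function $r\mapsto\mathbf 1_{\{r<\tau_p(\omega)\}}e^{\beta(p_3+r\omega_3)}$. Its distributional derivative on $(0,\infty)$ is $\beta\omega_3$ times the function itself, minus a nonnegative point mass. Therefore
\begin{equation}\label{diffineq}
\Big(\frac S{r^2}\Big)'\le\frac{\beta T}{r^2}=\frac{\beta^2U_A}{r^2}
\end{equation}
in the sense of distributions. We compare with $w(r)=(\beta r-1)e^{\beta r}$. This function satisfies $w'=\beta^2re^{\beta r}$ and $(w'/r^2)'=\beta^2w/r^2$, and it is positive for $r>1/\beta$. Put
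\[
Z=\frac{wS-w'U_A}{r^2}.
\]
By \eqref{diffineq},
\[
Z'=w\,\Big[\Big(\frac S{r^2}\Big)'-\frac{\beta^2U_A}{r^2}\Big]\le0\qquad\text{on }(1/\beta,\infty).
\]
So $Z$ agrees almost everywhere with a nonincreasing function. Its limit as $r\downarrow1/\beta$ is negative, because $w(1/\beta)=0$, $S$ is locally bounded and $w'U_A>0$. Thus $Z\le0$, that is, $S/U_A\le w'/w=\beta^2r/(\beta r-1)$.
\end{proof}

We can now verify condition \eqref{cond1}. On the support of $\psi_N\psi_M$ the set $A(\xi,\zeta)$ has at most $NM$ points, all of modulus at most $2L$. The functions $U'_{A(\xi,\zeta)}$ are therefore locally bounded, uniformly in $\xi$ and $\zeta$. By Fubini's theorem $U$ is locally Lipschitz, and $U'$ is the average of the functions $U'_{A(\xi,\zeta)}$. Clearly $U(r)>0$ for $r>0$.

The choice of $\beta$ in Lemma \ref{lem:criterion} gives $\beta\sigma>1$ and $\beta\sigma/(\beta\sigma-1)=\gamma$. The right side of \eqref{twosided} decreases in $r$, so
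\[
\beta U_A\le U_A'\le\gamma\beta U_A\qquad\text{almost everywhere on }(\sigma,\infty)
\]
for every $A$. These inequalities are linear in $U_A$, and averaging them yields \eqref{cond1}.

\subsection{Proof of condition (\ref{cond2})}\label{sec:cond2}

Call the particles $x_1,\dots,x_N$ and $y_1,\dots,y_M$, and let $\bar x$ and $\bar y$ be the centres of mass of the two groups. We use the coordinates
\[
\xi_i=x_i-\bar x,\qquad\zeta_j=y_j-\bar y,\qquad t=\bar y-\bar x
\]
on $X_{N+M}$. With $\mu=1/N+1/M$,
\[
H^{\rel}_{N+M}=H_N^{\rel}+H_M^{\rel}-\mu\Delta_t+\sum_{i,j}V(y_j-x_i).
\]
Since $y_j-x_i=t-(\xi_i-\zeta_j)$, the distance between the two groups is
\[
d:=\min_{i,j}|y_j-x_i|=d_{A(\xi,\zeta)}(t).
\]
Our trial state is
\[
\Theta=\psi_N(\xi)\,\psi_M(\zeta)\,F,\qquad F=e^{\beta t_3/2}\,\phi(d).
\]
On $\{|\xi|,|\zeta|\le L\}$ the function $F$ is Lipschitz and has compact support, on which all distances $|y_j-x_i|$ exceed $\sigma$. So $\Theta$ belongs to the form domain. By \eqref{polar},
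\begin{equation}\label{norm}
\|\Theta\|^2=\int\phi^2\,U'\,dr .
\end{equation}
We apply \eqref{gsr} in the variable $\xi$ and in the variable $\zeta$. This gives
\begin{equation}\label{energy}
\big\langle\Theta,\big(H^{\rel}_{N+M}-E^L(N)-E^L(M)\big)\Theta\big\rangle
=\int\psi_N^2\psi_M^2\Big(|\nabla F|^2+F^2\sum_{i,j}V(y_j-x_i)\Big),
\end{equation}
where
\[
|\nabla F|^2=|\nabla_\xi F|^2+|\nabla_\zeta F|^2+\mu|\nabla_tF|^2=\sum_i|\nabla_{x_i}F|^2+\sum_j|\nabla_{y_j}F|^2 .
\]

On the support of $F$ all terms $V(y_j-x_i)$ are nonpositive, and one of them equals $V(d)$. Hence
\begin{equation}\label{pot}
F^2\sum_{i,j}V(y_j-x_i)\le F^2\,V(d).
\end{equation}

For almost every configuration the minimum defining $d$ is attained at a single pair $(i,j)$. With $\omega=(y_j-x_i)/d$ we then have $\nabla_{y_j}d=\omega=-\nabla_{x_i}d$, and $d$ is locally independent of the other particles. Moreover $\partial d/\partial t_3=\omega_3$ at fixed $\xi$ and $\zeta$. For the gradient in all particle coordinates we obtain
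\[
|\nabla d|^2=2,\qquad|\nabla t_3|^2=\mu,\qquad\nabla d\cdot\nabla t_3=\mu\,\frac{\partial d}{\partial t_3}.
\]
Therefore
\[
|\nabla F|^2=2e^{\beta t_3}\phi'(d)^2+\mu\,e^{\beta t_3}\Big(\frac{\beta^2}4\,\phi(d)^2+\frac\beta2\,\frac{\partial}{\partial t_3}\big(\phi(d)^2\big)\Big).
\]
We integrate over $t$ with $\xi$ and $\zeta$ frozen. After an integration by parts, the term proportional to $\mu$ contributes $-\frac{\mu\beta^2}4\int F^2dt\le0$. Thus
\begin{equation}\label{kin}
\int|\nabla F|^2\,dt\le2\int e^{\beta t_3}\phi'(d)^2\,dt .
\end{equation}

By \eqref{pot}, \eqref{kin} and \eqref{polar}, the right side of \eqref{energy} is at most $\int(2\phi'^2+V\phi^2)\,U'\,dr$. The function $\Theta$ is not symmetric, but Remark \ref{rem:standard}(b) shows that
\[
\langle\Theta,H^{\rel}_{N+M}\Theta\rangle\ge E(N+M)\,\|\Theta\|^2 .
\]
Together with \eqref{norm} this proves \eqref{cond2}.

\subsection{Proof of conditions (\ref{cond3}) and (\ref{cond4})}\label{sec:cond34}

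In this subsection $V$ is continuous on $[0,\infty)$, hence bounded and uniformly continuous, and $a>0$. The particles are bosons or fermions. The statistics plays no role, because we only (anti)symmetrize functions whose permuted copies have disjoint supports. This leaves the energy unchanged.

\begin{lemma}
Condition \eqref{cond3} holds.
\end{lemma}

\begin{proof}
Taking $\nu$ to be the empirical measure of $x_1,\dots,x_n$ gives
\[
E(n)\ge-an^2-nV(0)/2 .
\]
For the upper bound, note that by uniform continuity the infimum defining $a$ can be restricted to finitely supported measures $\nu=\sum_l\nu_l\delta_{z_l}$. Fix such a measure and a small $\eta>0$. Inside the ball $B(z_l,\eta)$ choose $\nu_ln+O(1)$ disjoint balls of radius $c\eta n^{-1/3}$, so that there are $n$ balls in total. Put one particle into the Dirichlet ground state of each ball and (anti)symmetrize. The kinetic energy is $O(\eta^{-2}n^{5/3})$. As $n\to\infty$ and then $\eta\to0$, the potential energy divided by $n^2$ tends to $\frac12\iint V\,d\nu\,d\nu$.
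\end{proof}

\begin{lemma}
Condition \eqref{cond4} holds.
\end{lemma}

\begin{proof}
We open a small hole at a place where the potential of the first $n$ particles is very negative, and put the additional particle into it.

Let $\Psi$ be a normalized ground state of $H_n$, with the given statistics, in a cube of side $L$ with Dirichlet conditions. Its energy $E_L$ tends to $E(n)$ as $L\to\infty$. By \eqref{cond3} we may assume that $n$, and then $L$, are so large that $E_L\le-an^2/2$. Let $\EE$ denote the expectation over $x=(x_1,\dots,x_n)$ with respect to $|\Psi|^2$, summed over spins. Since the kinetic energy is nonnegative,
\begin{equation}\label{mean}
\EE\,\frac1{n^2}\sum_{i,j=1}^nV(x_i-x_j)\le-a+\frac{V(0)}n .
\end{equation}

Fix $\tilde V\in C_c^1(\R^3)$ with $\|V-\tilde V\|_\infty\le a/8$, and let $\Lambda=\|\nabla\tilde V\|_\infty$. For $y\in\R^3$ define
\[
\Phi(y,x)=\frac1n\sum_{i=1}^n\tilde V(y-x_i),\qquad f(y,x)=\Big(-\Phi(y,x)-\frac a2\Big)_+ .
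\]
We have $\inf_y\Phi\le n^{-1}\sum_j\Phi(x_j,x)$. So \eqref{mean} gives $\EE\inf_y\Phi\le-3a/4$ for large $n$, and hence $\EE\sup_yf\ge a/4$. The function $f$ is $\Lambda$-Lipschitz in $y$, so $\int f^2dy\ge c\,(\sup_yf)^5$. By Jensen's inequality,
\[
\EE\int f^2\,dy\ge c .
\]
Furthermore $f\le\|\tilde V\|_\infty$, and the set $\{y:f>0\}$ has volume at most $2\|\tilde V\|_1/a$. Almost everywhere, $|\nabla_xf|^2\le n^{-1}\Lambda^2\,\mathbf 1_{\{f>0\}}$.

Let $\varepsilon=n^{-2/5}$, and put
\[
\kappa(y,x)=\min\Big\{1,\Big(\varepsilon^{-1}\min_i|y-x_i|-1\Big)_+\Big\},\qquad F_y(x)=f(y,x)\,\kappa(y,x).
\]
The function $F_y$ is symmetric, bounded and Lipschitz. It vanishes if some $x_i$ lies in $B(y,\varepsilon)$. We have $|\nabla_x\kappa|\le1/\varepsilon$, and the set $\{y:\kappa<1\}$ has volume at most $Cn\varepsilon^3=Cn^{-1/5}$. For large $n$ it follows that
\begin{equation}\label{Fbounds}
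\int\EE\,F_y^2\,dy\ge c,\qquad\int\EE\,|\nabla_xF_y|^2\,dy\le C\Big(\frac1n+n\varepsilon\Big)\le Cn^{3/5}.
\end{equation}

Let $\chi_y$ be the normalized Dirichlet ground state of the ball $B(y,\varepsilon)$, with a fixed spin. Its kinetic energy is $\pi^2n^{4/5}$. Consider
\[
\Theta_y=(F_y\Psi)(x_1,\dots,x_n)\,\chi_y(x_{n+1}).
\]
Where $\Theta_y\neq0$ we have $\Phi(y,x)<-a/2$ and $|x_{n+1}-y|<\varepsilon$. For large $n$ this implies
\[
\sum_{i=1}^nV(x_{n+1}-x_i)\le n\Big(-\frac a2+\Lambda\varepsilon+\frac a8\Big)\le-\frac{an}4 .
\]
Moreover, particle $n+1$ is then the only one in $B(y,\varepsilon)$. So (anti)symmetrizing $\Theta_y$ does not change its energy, and \eqref{gsr} yields
\[
E(n+1)\,\EE\,F_y^2\le\Big(E_L+\pi^2n^{4/5}-\frac{an}4\Big)\EE\,F_y^2+\EE\,|\nabla_xF_y|^2 .
\]
We integrate over $y$ and use \eqref{Fbounds}. The result is
\[
E(n+1)\le E_L-an/4+Cn^{4/5},
\]
with $C$ independent of $L$. Letting $L\to\infty$ proves \eqref{cond4}.
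\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Theorem \ref{thm}(a) may be applied with any $\rho>0$ such that $V\le0$ on $(\rho,\infty)$ in place of $\sigma$. For such $\rho$, for $\gamma>1$ and for real $u\in H_0^1(\rho,\infty)$, definition \eqref{delta} gives
\begin{equation}\label{test}
\gamma\delta\int u^2\ \ge\ \int|V|\,u^2-2\gamma^2\int u'^2-\frac{P(\gamma)}{\rho^2}\int u^2,
\qquad P(\gamma)=\frac{\gamma^5}{2(\gamma-1)^2}.
\end{equation}
Hence all $N\ge2$ are bound as soon as the right side is positive for one choice of $\rho$, $\gamma$ and $u$.

\begin{proof}[Proof of (a)]
The inequality $g_2\le g_*$ is the case $N=2$ of the definition of $g_*$. Now let $g>0$ be such that some number $N\ge2$ of bosons is not bound. For $\ell>0$ take $\rho=\sigma+\ell$ and $\gamma=3/2$, so that $P(\gamma)=243/16$. Let $u$ equal $1$ on $[\sigma+2\ell,\sigma+3\ell]$, vanish outside $[\sigma+\ell,\sigma+4\ell]$, and be linear on the two remaining intervals. Then $\int u'^2=2/\ell$ and $\int u^2=5\ell/3$. The right side of \eqref{test} cannot be positive, and $\rho\ge\ell$. Therefore
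\[
g\int_{\sigma+2\ell}^{\sigma+3\ell}W\,dr\le\frac9\ell+\frac{405}{16\,\ell}=\frac{549}{16\,\ell}.
\]
For $s>0$ we sum this over $2\ell=(3/2)^js$, $j\ge0$, and obtain
\[
Q(s):=\int_{\sigma+s}^\infty W\,dr\le\frac{1647}{8gs}.
\]
We conclude by the argument behind Hille's criterion \cite{Hille}. For real $v\in C_c^\infty(\sigma,\infty)$, an integration by parts and Hardy's inequality give
\[
\int Wv^2=2\int Q(r-\sigma)\,vv'\le\frac{1647}{4g}\int\frac{|v|\,|v'|}{r-\sigma}\le\frac{1647}{2g}\int v'^2 .
\]
So two bosons are not bound at any coupling constant up to $4g/1647$. This means that $g\le\frac{1647}4\,g_2\le412\,g_2$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $g'>g_2$. There is a real $v\in C_c^\infty(\sigma,\infty)$ with
\[
g'\int Wv^2>2K,\qquad K:=\int_\sigma^Rv'^2\,dr .
\]
On $[\sigma,R]$ we have $v(r)^2\le(r-\sigma)K$. Take $\rho=\sigma$, and put
\[
s=\sqrt{\frac{R-\sigma}\sigma},\qquad\gamma=1+\frac s2,\qquad k^2=\frac{P(\gamma)}{2\gamma^2\sigma^2},\quad k>0.
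\]
Then $k(R-\sigma)=s\gamma^{3/2}$. Let $u=v$ on $[\sigma,R]$, and let $u(r)=v(R)e^{-k(r-R)}$ for $r>R$. We find
\[
2\gamma^2\int u'^2+\frac{P(\gamma)}{\sigma^2}\int u^2=2\gamma^2\int\big(u'^2+k^2u^2\big)\le2K\,m(s),
\]
where
\[
m(s)=\gamma^2\Big(1+s\gamma^{3/2}+\frac{s^2\gamma^3}2\Big).
\]
Since $\int Wu^2=\int Wv^2$, the right side of \eqref{test} is positive whenever $g\ge m(s)g'$. Thus $g_*\le m(s)g_2$. The function $m$ is convex, with $m(0)=1$ and $m(1)<11$. Hence $m(s)\le1+10s$ for $0\le s\le1$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $\rho=1$, $\gamma=4/3$ and $u(r)=(r-1)r^{-4}$. Then $2\gamma^2=32/9$ and $P(\gamma)=512/27$. For $p>3$,
\[
\int_1^\infty(r-1)^2r^{-p}\,dr=\frac2{(p-1)(p-2)(p-3)}.
\]
This formula, and a direct computation for $u'$, give
\[
\int u^2=\frac1{105},\qquad\int r^{-6}u^2=\frac1{858},\qquad\int r^{-12}u^2=\frac1{2907},\qquad\int u'^2=\frac4{63}.
\]
Inserting these values into \eqref{test}, we obtain
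\[
\delta\ge\frac{315}4\Big[\lambda\Big(\frac1{858}-\frac1{2907}\Big)-\frac{128}{315}\Big]\ge0.0646\,\lambda-32 .
\]
The right side is positive for $\lambda\ge500$.
\end{proof}

\end{document}
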